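\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cr}{\operatorname{cr}}
\newcommand{\rcr}{\overline{\operatorname{cr}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Linear upper bounds on book and rectilinear crossing numbers of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{$k$-page drawing} of a graph the vertices lie on a line, and each edge runs inside one of $k$ half-planes bounded by that line. In a \emph{rectilinear drawing} each edge is a straight segment. Let $\nu_k(G)$, $\rcr(G)$ and $\Cr(G)$ be the least numbers of crossings in a $k$-page drawing, a rectilinear drawing and an unrestricted plane drawing of $G$. We prove that
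\[
\nu_2(G),\ \rcr(G)\ =\ O\Bigl(\Cr(G)+\sum_{v}d(v)^2\Bigr)
\]
for every graph $G$, where $d(v)$ is the degree of $v$. The earlier bounds of this form have an extra factor $\log n$, where $n$ is the number of vertices, and for one page this factor is necessary. It follows that the three crossing numbers agree up to an absolute constant factor on all regular graphs of degree at least $8$. It also follows that graphs of maximum degree $\Delta$ with a fixed excluded minor have rectilinear and $2$-page drawings with $O(\Delta n)$ crossings. The proof uses circle packing, the Hardy--Littlewood maximal inequality, Peano's curve and stair-convexity.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{book} is a union of half-planes, the \emph{pages}, glued along a common boundary line, the \emph{spine}. A \emph{$k$-page drawing} of a graph has its vertices on the spine and each edge inside one of $k$ pages. Such a drawing is specified by a linear order of the vertices and an assignment of edges to pages. Two edges cross when they share a page and their ends alternate in the order.

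This discrete description makes book drawings much easier to handle than drawings in the plane. For instance, de Klerk, Pasechnik and Salazar~\cite{dps} use it to turn the $k$-page crossing number of $K_n$ into a maximum $k$-cut problem, to which they apply semidefinite programming. Two pages together form a plane, so it is natural to ask how many additional crossings this simplification costs.

\subsection{The crossing numbers $\nu_k(G)$ and $\rcr(G)$ of a graph $G$}

Throughout, $G=(V,E)$ is a finite simple graph with $n$ vertices, $m$ edges and maximum degree $\Delta$, and
\[
\sigma(G):=\sum_{v\in V}d(v)^2 .
\]
The \emph{crossing number} $\Cr(G)$ is the least number of crossings in a drawing of $G$ in the plane. Allowing only $k$-page drawings defines the \emph{$k$-page crossing number} $\nu_k(G)$. Allowing only straight edges defines the \emph{rectilinear crossing number} $\rcr(G)$. Clearly $\Cr(G)\le\nu_2(G)$ and $\Cr(G)\le\rcr(G)$.

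For complete graphs the reverse comparisons are well understood. The $2$-page drawings of Bla\v{z}ek and Koman~\cite{bk} are optimal among $2$-page drawings~\cite{abrego}, and the recent proof of the Harary--Hill conjecture~\cite{openai,salazar} gives $\nu_2(K_n)=\Cr(K_n)$. The quotient $\rcr(K_n)/\Cr(K_n)$ tends to a constant slightly larger than $1$, determined by Sylvester's four point problem~\cite{lvww,sw}. We show that, up to an additive degree term, a constant factor suffices for every graph.

\subsection{Structure of the rest of the paper}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every graph $G$ satisfies
\[
\nu_2(G)\le C\bigl(\Cr(G)+\sigma(G)\bigr)
\qquad\text{and}\qquad
\rcr(G)\le C\bigl(\Cr(G)+\sigma(G)\bigr).
\]
\end{theorem}

Section~\ref{sec:survey} reviews the earlier bounds. It also explains why two pages cannot be replaced by one, and why $\sigma(G)$ cannot be omitted. In Section~\ref{sec:energy} we define an energy for placements of the vertices in the plane, and prove that some placement has energy $O(\Cr(G)+\sigma(G))$. We turn any placement into a $2$-page drawing in Section~\ref{sec:book}, and into a rectilinear drawing in Section~\ref{sec:rect}. In both cases the number of crossings is at most a constant times the energy. Section~\ref{sec:cons} contains the proof of Theorem~\ref{thm:main} and its consequences, and Section~\ref{sec:concl} lists open questions.

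\section{Restricted drawings of arbitrary graphs: known bounds}\label{sec:survey}

\subsection{$1$-page drawings}

Shahrokhi, Sz\'ekely, S\'ykora and Vrt'o~\cite{sssv96} used recursive bisection to construct book drawings whose number of crossings is, under degree and density assumptions, within a factor $O(\log^2 n)$ of the optimum. Following work of Even, Guha and Schieber~\cite{egs} on graphs of bounded degree, the same four authors proved in~\cite{sssv04} that
\begin{equation}\label{eq:log}
\nu_1(G)=O\bigl((\Cr(G)+\sigma(G))\log n\bigr).
\end{equation}
They also proved that the square grid with $n$ vertices has $\nu_1=\Theta(n\log n)$. Thus Theorem~\ref{thm:main} is false for one page.

\subsection{$k$-page drawings for $k\ge2$}

Distributing the edges of a $1$-page drawing at random gives $\nu_k(G)\le\nu_1(G)/k$. For fixed $k\ge2$ we know of no earlier comparison between $\nu_k(G)$ and $\Cr(G)+\sigma(G)$ that improves on the order of~\eqref{eq:log}.

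A graph has $\nu_2=0$ exactly when it is a subgraph of a Hamiltonian planar graph~\cite{bernhart}. Disjoint copies of a fixed non-Hamiltonian plane triangulation therefore have $\Cr=0$ and $\nu_2=\Omega(\sigma)$. So both terms are needed in the first bound of Theorem~\ref{thm:main}.

\subsection{Rectilinear drawings}

Bienstock and Dean~\cite{bd93} found graphs with $\Cr(G)=4$ and arbitrarily large $\rcr(G)$, so a bound on $\rcr(G)$ must involve more than $\Cr(G)$. They also proved that $\rcr(G)=O(\Delta\,\Cr(G)^2)$~\cite{bd92}. Placing the vertices in convex position shows that $\rcr(G)\le\nu_1(G)$, so~\eqref{eq:log} holds for $\rcr(G)$ too. To our knowledge these were the best general bounds.

The logarithm has been an obstacle even for special classes. Wood and Telle~\cite{wt} proved that graphs of bounded degree with a fixed excluded minor have $\Cr(G)=O(n)$. Dujmovi\'c, Kawarabayashi, Mohar and Wood~\cite{dkmw} obtained the optimal bound $\Cr(G)=O(\Delta n)$. For $\rcr(G)$, bounds linear in $n$ were proved for bounded treewidth~\cite{wt}, for $K_{3,3}$-minor-free graphs~\cite{dkmw}, and for graphs excluding a minor of crossing number at most one~\cite{dlr}. Corollary~\ref{cor:minor} covers every excluded minor.

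\subsection{Sources of the tools}

The proof relies on three published results, each stated where it is used: the circle packing theorem~\cite{koebe}, the ring lemma~\cite{rs}, and the maximal inequality~\cite{stein}.

Several ideas are also borrowed. Replacing a vertex of degree $d$ by a $d\times d$ grid comes from proofs of the bisection width bound for crossing numbers~\cite{pss}. Random cuts of a packing are familiar from geometric proofs of separator theorems~\cite{mttv}, and maximal functions are a standard way to handle packings in quasiconformal analysis. The vertex order in Section~\ref{sec:book} is that of Peano's curve~\cite{peano}. Its use there is close in spirit to the coverings of the plane by two trees in~\cite{bkt,lmsz}. Section~\ref{sec:rect} uses the correspondence between segments and stair-paths due to Bukh, Matou\v{s}ek and Nivasch~\cite{bmn}, and we include a proof of the case we need.

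\section{Formulating the problem in terms of placements}\label{sec:energy}

A \emph{placement} of $G$ is an injective map $p:V\to\mathbb{R}^2$. Given a placement, the \emph{length} of an edge $e=uv$ is $|e|:=|p(u)-p(v)|$. Two edges are \emph{independent} if they have no common end. For independent edges $e,f$, put
\[
\rho(e,f):=\min\{\,|p(u)-p(w)| : u\in e,\ w\in f\,\}.
\]
We call the ordered pair $(e,f)$ \emph{close} if $e$ and $f$ are independent, $|f|\le|e|$, and $\rho(e,f)\le9|e|$. The \emph{energy} of $p$ is
\[
\En(p):=\sum_{(e,f)\text{ close}}\omega(e,f),
\qquad\text{where}\qquad
\omega(e,f):=\frac{|f|}{\max\{|f|,\rho(e,f)\}}.
\]
The energy is invariant under similarities of the plane. Up to a constant, $\omega(e,f)$ bounds the probability that a random line through an end of $e$ meets the segment joining the ends of $f$.

\begin{proposition}\label{pro:energy}
There is an absolute constant $C_0$ such that every graph $G$ has a placement $p$ with $\En(p)\le C_0(\Cr(G)+\sigma(G))$.
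\end{proposition}

The rest of this section is devoted to the proof. If the components of $G$ are placed far enough apart, then no close pair involves two components. We may therefore assume that $G$ is connected and has an edge.

\subsection{From a drawing to a packing of discs}

Take a drawing of $G$ with $\Cr(G)$ crossings, in which edges are simple arcs and no three edges pass through one crossing. We turn it into a plane graph $P$ in three steps.
\begin{enumerate}
\item Make each crossing a vertex.
\item Subdivide each of the resulting $m+2\Cr(G)$ arcs once.
\item Replace each $v\in V$ by a grid $\Gamma_v$ with $d(v)$ rows and $d(v)$ columns. Attach the arcs that ended at $v$ to the top vertices of the columns, one arc to each column, respecting their cyclic order around $v$.
\end{enumerate}
The graph $P$ is simple and connected, and has at least three vertices and maximum degree at most $4$. Since $m\le\sigma(G)$,
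\begin{equation}\label{eq:size}
|V(P)|=\sigma(G)+m+3\Cr(G)\le3\bigl(\Cr(G)+\sigma(G)\bigr).
\end{equation}
An edge $e=uv$ of $G$ determines a path in $P$, which we call its \emph{track}. The track consists of the column of $e$ in $\Gamma_u$, the subdivided curve of $e$, and the column of $e$ in $\Gamma_v$.

\begin{lemma}\label{lem:discs}
There are an absolute constant $\lambda\ge1$ and closed discs $D_z$ $(z\in V(P))$, of radii $r(z)>0$ and with disjoint interiors, such that for every edge $zz'$ of $P$ the discs $D_z,D_{z'}$ are tangent and $r(z)\le\lambda\,r(z')$.
\end{lemma}

\begin{proof}
Consider a face of $P$ with boundary walk $z_1\ldots z_\ell$, and note that $\ell\ge3$. Draw a new cycle $y_1\ldots y_\ell$ in this face, and join each $y_i$ to $z_i$ and $z_{i+1}$ (indices modulo $\ell$). Triangulate the empty side of the new cycle with diagonals. Doing this in every face gives a simple triangulation $T$, in which each vertex of $P$ has degree at most $12$. Choose a triangle of new vertices as the outer face.

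The circle packing theorem~\cite{koebe} says that a simple plane triangulation, with any chosen outer face, is the tangency graph of a family of discs with disjoint interiors. In this family the disc of each vertex off the outer face is surrounded by the cycle of discs of its neighbours. The ring lemma~\cite{rs} says that if a disc of radius $r$ is surrounded in this way by $q$ discs, then each of them has radius at least $r/\lambda_q$, where $\lambda_q$ depends only on $q$. Apply both results to $T$, and take $\lambda:=\max\{1,\lambda_3,\ldots,\lambda_{12}\}$.
\end{proof}

Fix these discs. Write $o(z)$ for the centre of $D_z$, and $N(x,t)$ for the closed disc with centre $x$ and radius $t$. Put $\Lambda:=\lambda+2$. The next lemma says that a path of discs contributes a fair amount of length at every scale that it traverses.

\begin{lemma}\label{lem:path}
Let $z_0z_1\ldots z_h$ be a path in $P$ with $h\ge1$. Put $r_i:=r(z_i)$, $s_0:=0$, and $s_i:=s_{i-1}+r_{i-1}+r_i$ for $1\le i\le h$.
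\begin{itemize}
\item[(a)] For $1\le i\le h$ we have $|o(z_i)-o(z_0)|\le s_i$ and $D_{z_i}\subseteq N(o(z_0),2s_i)$.
\item[(b)] Let $r_0\le t\le9s_h$, and let $I(t):=\{i\ge1: t/18\le s_i\le\Lambda t\}$. Then
\[
t\le18\Lambda\sum_{i\in I(t)}r_i .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The polygonal line through $o(z_0),\ldots,o(z_i)$ has length $s_i$, and $r_i\le s_i$ for $i\ge1$. This gives (a).

For (b), let $j$ be the least index with $s_j\ge t/18$, and let $\ell$ be the least index with $s_\ell\ge t/9$. Then $1\le j\le\ell\le h$. We have $s_{\ell-1}<t$. We also have $r_{\ell-1}\le t$: this is the hypothesis if $\ell=1$, and otherwise it follows from $r_{\ell-1}\le s_{\ell-1}$. Hence
\[
s_\ell\le s_{\ell-1}+(\lambda+1)r_{\ell-1}\le\Lambda t,
\]
and so $j,\ldots,\ell$ all belong to $I(t)$. Finally,
\[
\frac{t}{18}\le s_\ell-s_{j-1}=\sum_{i=j}^{\ell}(r_{i-1}+r_i)\le\Lambda\sum_{i=j}^{\ell}r_i. \qedhere
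\]
\end{proof}

\subsection{A random placement}

For each $v\in V$ independently, choose a row $R_v$ of $\Gamma_v$ uniformly at random. Let $z_v$ be the first vertex of this row, and put $p(v):=o(z_v)$. This defines a random placement $p$.

For an edge $e=uv$, let $Z_e\subseteq V(P)$ consist of the vertices of the track of $e$ and of the rows $R_u$ and $R_v$. Every row of a grid meets every column, so $Z_e$ contains the vertices of a path from $z_u$ to $z_v$. The set $Z_e$ and the points $p(u),p(v)$ depend only on $R_u$ and $R_v$.

\begin{observation}\label{obs:two}
For every $z\in V(P)$ we have $\sum_{e\in E}\Pr(z\in Z_e)\le2$.
\end{observation}

\begin{proof}
A vertex outside the grids lies on at most two tracks. A vertex of $\Gamma_v$ lies on one track. It belongs to $R_v$ with probability $1/d(v)$, and in that event it lies in $d(v)$ of the sets $Z_e$.
\end{proof}

We record the packing in the function $F:\mathbb{R}^2\to[0,\infty)$ that equals $1/r(z)$ in the interior of each $D_z$ and vanishes elsewhere. Then
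\begin{equation}\label{eq:F}
\int_{D_z}F=\pi r(z)\qquad\text{and}\qquad\|F\|_2^2=\pi\,|V(P)|.
\end{equation}
The \emph{maximal function} of $F$ is
\[
MF(x):=\sup_{t>0}\frac{1}{\pi t^2}\int_{N(x,t)}F .
\]
The Hardy--Littlewood maximal inequality~\cite[Chapter~I, Theorem~1]{stein} states that $\|MF\|_2\le A\|F\|_2$ for every nonnegative $F\in L^2(\mathbb{R}^2)$, where $A$ is an absolute constant.

Put $\mu(z):=\inf\{MF(x):x\in D_z\}$. By~\eqref{eq:F} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:max}
\sum_{z\in V(P)}r(z)\mu(z)\le\frac1\pi\int F\cdot MF\le\frac{A}{\pi}\|F\|_2^2=A\,|V(P)|.
\end{equation}

\subsection{The expected energy}

Let $e=uv$ be an edge with a distinguished end $u$. For an edge $f$ independent of $e$, define
\[
t_f:=\max\Bigl\{|f|,\ \min_{w\in f}|p(u)-p(w)|\Bigr\},
\]
and put
\[
S(u,e):=\sum_{f:\ t_f\le9|e|}\frac{|f|}{t_f},
\qquad\qquad
L(t):=\sum_{f:\ t_f\le t}|f| .
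\]
Both sums range only over edges $f$ independent of $e$.

Suppose that $(e,f)$ is close, and that $u$ is an end of $e$ at which $\rho(e,f)$ is attained. Then $t_f\le9|e|$ and $\omega(e,f)=|f|/t_f$. Consequently
\begin{equation}\label{eq:split}
\En(p)\le\sum_{e\in E}\ \sum_{u\in e}S(u,e).
\end{equation}
In the next two claims $e=uv$ is fixed, and $\Ex_e$ denotes expectation conditioned on $R_u$ and $R_v$.

\begin{claim}\label{cla:L}
For every $t>0$,
\[
\Ex_e\,L(t)\le\frac{36\Lambda}{\pi}\int_{N(p(u),\,3\Lambda t)}F .
\]
\end{claim}

\begin{proof}
Write $N:=N(p(u),3\Lambda t)$. Let $f=ww'$ be independent of $e$ with $t_f\le t$. Then $|f|\le t$, and we may assume that $|p(u)-p(w)|\le t$.

Take a path in $Z_f$ from $z_w$ to $z_{w'}$. The point $p(w')$ is not in the interior of $D_{z_w}$, so in the notation of Lemma~\ref{lem:path} we have $r_0\le|f|\le s_h$. We may thus apply part (b) of that lemma with $|f|$ in place of $t$. By part (a), the discs indexed by $I(|f|)$ lie in $N(p(w),2\Lambda|f|)$, and hence in $N$. Therefore
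\[
|f|\le18\Lambda\sum_{z\in Z_f:\ D_z\subseteq N}r(z).
\]
The conditioning determines $N$. It does not affect the distribution of $Z_f$, because $f$ and $e$ have no common end. Summing over $f$ and using Observation~\ref{obs:two}, we obtain
\[
\Ex_e\,L(t)\le36\Lambda\sum_{z:\ D_z\subseteq N}r(z).
\]
The claim now follows from~\eqref{eq:F}.
\end{proof}

\begin{claim}\label{cla:S}
With $C_1:=18\cdot36\cdot55^2\Lambda^6$, we have
\[
\Ex_e\,S(u,e)\le C_1\sum_{z\in Z_e}r(z)\mu(z).
\]
\end{claim}

\begin{proof}
Choose a path $z_0\ldots z_h$ in $Z_e$ from $z_u$ to $z_v$, depending only on $R_u$ and $R_v$. Define $r_i$ and $s_i$ as in Lemma~\ref{lem:path}.

Let $f$ contribute to $S(u,e)$. The ends of $f$ are placed outside the interior of $D_{z_0}$, so $r_0\le t_f\le9|e|\le9s_h$. Every $i\in I(t_f)$ satisfies $t_f\le18s_i$ and $1/t_f\le\Lambda/s_i$. Hence Lemma~\ref{lem:path}(b) gives
\[
\frac1{t_f}\le\frac{18\Lambda}{t_f^2}\sum_{i\in I(t_f)}r_i
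\le18\Lambda^3\sum_{i\ge1:\ t_f\le18s_i}\frac{r_i}{s_i^2}.
\]
Multiplying by $|f|$ and summing over $f$, we get
\begin{equation}\label{eq:SL}
S(u,e)\le18\Lambda^3\sum_{i=1}^h\frac{r_i}{s_i^2}\,L(18s_i).
\end{equation}

Now fix $i\ge1$ and a point $x\in D_{z_i}$. By Lemma~\ref{lem:path}(a) we have $|x-p(u)|\le2s_i\le\Lambda s_i$. Thus $N(p(u),54\Lambda s_i)\subseteq N(x,55\Lambda s_i)$, and Claim~\ref{cla:L} yields
\[
\Ex_e\,L(18s_i)\le36\Lambda\,(55\Lambda s_i)^2\,MF(x).
\]
Take the infimum over $x\in D_{z_i}$ and substitute in~\eqref{eq:SL}. The factors $s_i^2$ cancel, leaving $\Ex_e\,S(u,e)\le C_1\sum_{i=1}^h r_i\,\mu(z_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:energy}]
We apply in turn~\eqref{eq:split} with Claim~\ref{cla:S}, Observation~\ref{obs:two}, \eqref{eq:max} and~\eqref{eq:size}:
\begin{align*}
\Ex\,\En(p)
&\le2C_1\sum_{e\in E}\Ex\sum_{z\in Z_e}r(z)\mu(z)
\le4C_1\sum_{z\in V(P)}r(z)\mu(z)\\
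&\le4C_1A\,|V(P)|
\le12C_1A\,\bigl(\Cr(G)+\sigma(G)\bigr).
\end{align*}
Some outcome has energy at most the mean, so we may take $C_0:=12C_1A$.
\end{proof}

\section{Drawing $G$ in $2$ pages}\label{sec:book}

\begin{proposition}\label{pro:book}
Every placement $p$ of $G$ satisfies $\nu_2(G)\le6\,\En(p)$.
\end{proposition}

We will order the vertices along a randomly translated Peano curve. Two nearby points can be far apart in this order, so with a single page two short edges in distant parts of the plane could cross. The second page is used to prevent this (Lemma~\ref{lem:local}).

\subsection{The construction}

We define \emph{boxes} recursively, starting with $[0,1]^2$. A square box is cut by two vertical segments into three congruent \emph{children}. A non-square box is cut by two horizontal segments into three square children. The two cutting segments are the \emph{walls} of the box. A square box of side $3^{-j}$ is a \emph{$j$-cell}. All boxes are closed.

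For integers $i$ and $j\ge0$, give the line $y=i3^{-j}$ the colour $i\bmod2$, and give the line $x=i3^{-j}$ the colour $(i+1)\bmod2$. This is well defined because $3$ is odd. Walls and sides of boxes take the colours of their lines.

Opposite sides of a box have different colours, and so do its two walls. Hence every box has exactly two corners at which sides of different colours meet. These corners are diagonally opposite, and we call them \emph{gates}.

One gate of each box will be its \emph{entry}, and the other its \emph{exit}. The unit square has entry $(0,0)$ and exit $(1,1)$. Suppose that the entry and exit of a box $B$ have been chosen. After rescaling, reflecting and possibly exchanging the axes, we may describe $B$ as $[0,3]\times[0,1]$, with entry $(0,0)$, exit $(3,1)$, and children $B_i=[i-1,i]\times[0,1]$ for $i=1,2,3$. Put
\[
g_0=(0,0),\qquad g_1=(1,1),\qquad g_2=(2,0),\qquad g_3=(3,1).
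\]
The gates of $B_i$ are $g_{i-1}$ and $g_i$. We make $g_{i-1}$ its entry and $g_i$ its exit.

Call a point of the unit square \emph{generic} if it lies on no coloured line. For distinct generic points, write $x\prec x'$ if, in the smallest box that contains both, $x$ lies in a child of smaller index than $x'$. This is a linear order, in which the generic points of each box form an interval. In particular, it induces an order on the $j$-cells for each $j$.

Suppose now that the vertices of $G$ are placed at generic points, and identify each vertex with its point. Put the vertices on the spine in the order $\prec$, and call the two pages $0$ and $1$. For an edge $e$, let $B_e$ be the smallest box containing both ends of $e$.
\begin{enumerate}
\item If the ends of $e$ lie in consecutive children of $B_e$, let $W_e$ be the wall between these children. Draw $e$ on the page given by the colour of $W_e$.
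\item Otherwise, draw $e$ on page $0$.
\end{enumerate}

\subsection{Distant edges do not cross}

For a box $B$ and a colour $c$, the two sides of $B$ with colour $c$ form a path from the entry to the exit. We denote this directed path by $\partial_cB$.

\begin{observation}\label{obs:rim}
Let $W$ be the wall of $B$ with colour $c$, and let it separate the children $B_i$ and $B_{i+1}$. Then $W$ is the last side of $\partial_cB_i$ and, traversed in the opposite direction, the first side of $\partial_cB_{i+1}$. Deleting these two traversals of $W$ from the concatenation of $\partial_cB_1$, $\partial_cB_2$, $\partial_cB_3$ leaves $\partial_cB$.
\end{observation}

\begin{proof}
Use the coordinates above. If $c$ is the colour of the line $y=0$, then it is also the colour of $x=1$ and $x=3$. The three paths are then
\[
g_0\to(1,0)\to g_1,\qquad g_1\to(1,0)\to g_2,\qquad g_2\to(3,0)\to g_3 .
\]
Otherwise $c$ is the colour of $y=1$, $x=0$ and $x=2$, and the three paths are
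\[
g_0\to(0,1)\to g_1,\qquad g_1\to(2,1)\to g_2,\qquad g_2\to(2,1)\to g_3 .
\]
The statement holds in both cases.
\end{proof}

\begin{lemma}\label{lem:rim}
Let $B$ be a box that is a union of $j$-cells. Suppose that two $j$-cells $Q,Q'\subseteq B$ have sides $s,s'$ on $\partial_cB$, and that $s$ comes before $s'$ along $\partial_cB$. Then $Q\preceq Q'$.
\end{lemma}

\begin{proof}
If $B$ is a $j$-cell, then $Q=Q'$. Otherwise, by Observation~\ref{obs:rim}, the path $\partial_cB$ follows parts of $\partial_cB_1$, $\partial_cB_2$, $\partial_cB_3$, in this order and in their own directions. If $Q$ and $Q'$ lie in different children, then $Q\prec Q'$ by the definition of $\prec$. If they lie in the same child, apply induction to that child.
\end{proof}

\begin{lemma}\label{lem:local}
Let $e,f$ be independent edges of length at most $3^{-j}$. For a vertex $x$, let $Q_x$ be the $j$-cell containing it. If $Q_x\cap Q_y=\emptyset$ for all $x\in e$ and $y\in f$, then $e$ and $f$ do not cross.
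\end{lemma}

\begin{proof}
Suppose that $e=uv$ and $f=ww'$ lie on the same page $c$, and that their ends alternate.

If $Q_u=Q_v$, then this cell is an interval of $\prec$ containing both ends of $e$ and no end of $f$, which is impossible. Hence $Q_u\ne Q_v$, and the children of $B_e$ are unions of $j$-cells. Since $|e|\le3^{-j}$, the cells $Q_u$ and $Q_v$ intersect. They therefore lie in consecutive children of $B_e$, and each has a side on $W_e$. The same reasoning applies to $f$. Both $W_e$ and $W_f$ have colour $c$.

The intervals defined by $B_e$ and $B_f$ overlap, so one of these boxes contains the other. By symmetry, assume that $B_e\subseteq B_f$. Name the ends so that $u\prec w\prec v$. Let $B'$ and $B''$ be the children of $B_e$ that contain $u$ and $v$, respectively. Then $w$ lies in $B'$ or in $B''$.

We show that $W_f=W_e$. Let $s$ be the side of $Q_w$ on $W_f$. As $W_f$ is a wall of a box containing $B_e$, it avoids the interiors of $B'$ and $B''$.

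\medskip\noindent{\sc Case 1.} \emph{$w$ lies in $B'$.}

Then $s$ lies on the boundary of $B'$ and has colour $c$, so it lies on $\partial_cB'$. Since $Q_u\prec Q_w$, Lemma~\ref{lem:rim} shows that $s$ comes after the side of $Q_u$ on $W_e$. But $W_e$ is the last side of $\partial_cB'$, and so $s\subseteq W_e$.

\medskip\noindent{\sc Case 2.} \emph{$w$ lies in $B''$.}

Now $s$ lies on $\partial_cB''$. Since $Q_w\prec Q_v$, it comes before the side of $Q_v$ on $W_e$. As $W_e$ is the first side of $\partial_cB''$, again $s\subseteq W_e$.

\medskip
In both cases $W_f$ meets the interior of $B_e$. This forces $B_f=B_e$, and then $W_f=W_e$.

Each of $Q_u,Q_v,Q_w,Q_{w'}$ thus has a side on $W_e$. Number the segments of length $3^{-j}$ along $W_e$ consecutively, starting at the common gate of $B'$ and $B''$. Let $\iota(x)$ be the number of the side of $Q_x$. Two cells along $W_e$ intersect exactly when their numbers differ by at most $1$. Hence
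\[
|\iota(u)-\iota(v)|\le1,\qquad|\iota(w)-\iota(w')|\le1,\qquad|\iota(x)-\iota(y)|\ge2\quad(x\in e,\ y\in f).
\]
It follows that both numbers of one edge are smaller than both numbers of the other.

By Observation~\ref{obs:rim} and Lemma~\ref{lem:rim}, the order $\prec$ lists the cells of $B'$ along $W_e$ by decreasing number, and afterwards lists those of $B''$ by increasing number. Each of the two edges has one end in $B'$ and one in $B''$. So the edge with the smaller numbers is nested inside the other one. This contradicts the assumption that their ends alternate.
\end{proof}

\subsection{The number of crossings}

\begin{proof}[Proof of Proposition~\ref{pro:book}]
Apply a similarity so that $p(V)\subseteq(0,1/3)^2$. Then translate all the points by one vector, chosen uniformly from $[0,1/3)^2$. With probability one the resulting points are generic, and the construction above gives a $2$-page drawing. Edges with a common end do not cross. Let $e,f$ be independent edges with $|f|\le|e|$, and write $\rho:=\rho(e,f)$.

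Choose $j\ge0$ with $3^{-j-1}<|e|\le3^{-j}$. If $e$ and $f$ cross, then by Lemma~\ref{lem:local} some end of $e$ and some end of $f$ lie in intersecting $j$-cells. Hence $\rho\le2\sqrt2\cdot3^{-j}<9|e|$. Thus only close pairs can cross.

Next choose $i$ with $\sqrt2\cdot3^{-i}<\rho\le\sqrt2\cdot3^{-i+1}$. Since $\rho<\sqrt2/3$, we have $i\ge1$, and so the translation vector is uniform modulo $3^{-i}$. If both ends of $f$ fall in one $i$-cell, then this cell contains no end of $e$, and the two edges do not cross. The probability that the ends of $f$ fall in different $i$-cells is at most
\[
3^i\sqrt2\,|f|\le6|f|/\rho .
\]
So $e$ and $f$ cross with probability at most $\min\{1,6|f|/\rho\}\le6\,\omega(e,f)$. The expected number of crossings is therefore at most $6\,\En(p)$.
\end{proof}

\section{Drawing $G$ with straight edges}\label{sec:rect}

\begin{proposition}\label{pro:rect}
Every placement $p$ of $G$ satisfies $\rcr(G)\le2\,\En(p)$.
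\end{proposition}

We do not join the points $p(v)$ themselves by segments, since a long segment might run along a row of many short edges. Instead we stretch the placement vertically, so that each segment behaves like a vertical piece followed by a horizontal piece. A single random rotation, applied before the stretching, then randomizes the directions of all these pieces at once.

Suppose that no two points of $p(V)$ share a coordinate. Let $x(v),y(v)\in\{1,\ldots,n\}$ be the ranks of the first and second coordinates of $p(v)$, and put
\[
q(v):=\bigl(x(v),\ n^{y(v)}\bigr).
\]

\begin{lemma}\label{lem:stair}
No three of the points $q(v)$ are collinear. Let $ab$ and $cd$ be independent edges, named so that $y(a)<y(b)$ and $y(c)<y(d)<y(b)$. If the segments $q(a)q(b)$ and $q(c)q(d)$ meet, then $y(a)<y(d)$, and $x(a)$ lies strictly between $x(c)$ and $x(d)$.
\end{lemma}

\begin{proof}
Let $a,b$ be any two vertices with $y(a)<y(b)$. Consider a point $(\xi,\eta)$ of the segment $q(a)q(b)$ with $\eta\le n^{y(b)-1}$. It equals $(1-\theta)q(a)+\theta q(b)$, where
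\[
\theta=\frac{\eta-n^{y(a)}}{n^{y(b)}-n^{y(a)}}\le\frac{\eta}{n^{y(b)}}\le\frac1n .
\]
Hence $|\xi-x(a)|\le(n-1)/n<1$. In particular $(\xi,\eta)$ is not the point of a third vertex, which proves the first assertion.

Now let $(\xi,\eta)$ be a common point of the two segments. Then
\[
n^{y(a)}\le\eta\le n^{y(d)}\le n^{y(b)-1}.
\]
So $y(a)<y(d)$, and $|\xi-x(a)|<1$. The number $\xi$ lies between $x(c)$ and $x(d)$, and $x(a),x(c),x(d)$ are distinct integers. Therefore $x(a)$ lies strictly between $x(c)$ and $x(d)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:rect}]
Rotate $p$ by a uniformly random angle. With probability one no two points share a coordinate. Draw $G$ with straight edges on the points $q(v)$. By Lemma~\ref{lem:stair}, edges with a common end do not cross. If three edges pass through one crossing, a small perturbation separates them and creates no new crossing pair.

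Suppose that $ab$ and $cd$ cross, with the ends named as in Lemma~\ref{lem:stair}. That lemma has the following two consequences for the rotated placement $p$.
\begin{enumerate}
\item The vertical line through $p(a)$ meets the segment $p(c)p(d)$, and the horizontal line through $p(d)$ meets the segment $p(a)p(b)$.
\item These two lines intersect at a point within distance $|ab|$ of $p(a)$ and within distance $|cd|$ of $p(d)$.
\end{enumerate}

Let $e,f$ be independent edges with $|f|\le|e|$, and write $\rho:=\rho(e,f)$. If they cross, then the second property gives $\rho\le2|e|$, so $(e,f)$ is close. By the first property, one of the four axis-parallel lines through the ends of $e$ meets the segment joining the ends of $f$.

Assume that $\rho>|f|$. From either end of $e$, that segment is seen under an angle of at most $\arcsin(|f|/\rho)\le\pi|f|/(2\rho)$. Each of the four lines therefore meets it with probability at most $|f|/(2\rho)$, and $e,f$ cross with probability at most $2|f|/\rho=2\,\omega(e,f)$. The bound $2\,\omega(e,f)$ is trivial when $\rho\le|f|$. So the expected number of crossings is at most $2\,\En(p)$.
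\end{proof}

\section{The main theorem and its consequences}\label{sec:cons}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Propositions~\ref{pro:book} and~\ref{pro:rect} to the placement given by Proposition~\ref{pro:energy}, and take $C:=6C_0$.
\end{proof}

\subsection{$k$-page drawings for $k\ge2$}

\begin{corollary}\label{cor:k}
For every graph $G$ and every $k\ge2$,
\[
\nu_k(G)\le\frac{3C}{k}\bigl(\Cr(G)+\sigma(G)\bigr).
\]
\end{corollary}

\begin{proof}
Start with an optimal $2$-page drawing. Replace each page by $\lfloor k/2\rfloor$ pages, and send each of its edges to one of them, independently and uniformly at random. Each crossing survives with probability $1/\lfloor k/2\rfloor\le3/k$.
\end{proof}

\subsection{Graphs with $m\ge4n$}

For these graphs the Crossing Lemma~\cite{acns,leighton} gives $\Cr(G)\ge m^3/(64n^2)$, and the additive term can be absorbed.

\begin{corollary}\label{cor:dense}
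If $m\ge4n$, then
\[
\Cr(G)\le\nu_2(G),\ \rcr(G)\le C\Bigl(1+\frac{128\,\Delta n^2}{m^2}\Bigr)\Cr(G).
\]
In particular, $\nu_2(G)$ and $\rcr(G)$ are $O(\Delta\,\Cr(G))$. They are $\Theta(\Cr(G))$ whenever $\Delta=O(m^2/n^2)$, and hence for all regular graphs of degree at least $8$.
\end{corollary}

\begin{proof}
We have $\sigma(G)\le2\Delta m\le128\,\Delta\,(n/m)^2\,\Cr(G)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Graphs with an excluded minor}

\begin{corollary}\label{cor:minor}
For every graph $H$ there is a constant $c_H$ such that every $H$-minor-free graph $G$ satisfies $\rcr(G)\le c_H\Delta n$ and $\nu_2(G)\le c_H\Delta n$.
\end{corollary}

\begin{proof}
By~\cite{dkmw}, every $H$-minor-free graph has $\Cr(G)\le c'_H\Delta n$, where $c'_H$ depends only on $H$. By Mader's theorem~\cite{mader} it also has $m\le c''_Hn$, so that $\sigma(G)\le2c''_H\Delta n$. Now apply Theorem~\ref{thm:main}.
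\end{proof}

The order $\Delta n$ is best possible in general, since it is attained already by $\Cr(G)$~\cite{dkmw}.

\section{Concluding remarks and open questions}\label{sec:concl}

Let $\En(G)$ be the infimum of $\En(p)$ over all placements of $G$. Our three propositions show that $\Cr(G)$, $\nu_2(G)$, $\rcr(G)$ and $\En(G)$ all have the same order of magnitude once $\sigma(G)$ is added to each. They also show that the rectilinear bound in Theorem~\ref{thm:main} is achieved, counting crossing pairs of edges, on the fixed point set $\{1,\ldots,n\}\times\{n,n^2,\ldots,n^n\}$. The coordinates of these points have $O(n\log n)$ bits, whereas optimal rectilinear drawings may require exponentially many bits~\cite{bienstock}.

Three questions remain open. First, our constant $C$ is very large, and we have not tried to reduce it. It would be interesting to know how large $\nu_2(G)/\Cr(G)$ and $\rcr(G)/\Cr(G)$ can be when $\sigma(G)=o(\Cr(G))$.

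Second, does $\rcr(G)=O(\Delta\,\Cr(G))$ hold without the hypothesis $m\ge4n$? Our drawings may create crossings inside large planar parts of $G$, so they do not improve the bound of~\cite{bd92} when $\Cr(G)$ is very small compared with $m$.

Third, for large $n$ the $k$-page crossing number of $K_n$ has order $\Cr(K_n)/k^2$~\cite{dps,sssv96}. Can the factor $1/k$ in Corollary~\ref{cor:k} be replaced by $1/k^2$ for all graphs?

\end{document}
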